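\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ind}{ind}

\title[Four positive normalized solutions]{Four positive normalized solutions of coupled Sobolev critical Schr\"odinger equations with mass subcritical couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
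We study the system
$$
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u^{2^*-1}+\nu\alpha u^{\alpha-1}v^\beta&\text{in }\R^N,\\
-\Delta v+\lambda_2v=\mu_2v^{2^*-1}+\nu\beta u^\alpha v^{\beta-1}&\text{in }\R^N,
\end{cases}
$$
with $\|u\|_2=a$ and $\|v\|_2=b$, where $N=3,4$, $\alpha,\beta>1$ and $\alpha+\beta<2+\frac4N$. Zhang, Zhong and Zhou found two positive solutions for small $\nu>0$. Under the same hypotheses we prove that there are at least four. The number four is optimal: in a symmetric case in $\R^4$ there are exactly four. We also find the limit profiles of all positive solutions as $\nu\to0^+$, obtain two solutions up to and beyond the extremal value of the Pohozaev manifold, and show that no positive solution exists for large $\nu$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Two interacting wave fields, such as the components of a binary Bose--Einstein condensate, are often modelled by
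$$
\begin{cases}
-i\partial_t\Psi_1=\Delta\Psi_1+\mu_1|\Psi_1|^{p_1-2}\Psi_1+\nu\alpha|\Psi_1|^{\alpha-2}|\Psi_2|^\beta\Psi_1,\\
-i\partial_t\Psi_2=\Delta\Psi_2+\mu_2|\Psi_2|^{p_2-2}\Psi_2+\nu\beta|\Psi_1|^\alpha|\Psi_2|^{\beta-2}\Psi_2,
\end{cases}
\qquad(x,t)\in\R^N\times\R.
$$
The flow preserves the $L^2$-norm of each component. One therefore looks for solitary waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$ with unknown frequencies and with profile in
$$
T(a,b):=\{(u,v)\in H^1(\R^N)\times H^1(\R^N):\|u\|_2=a,\ \|v\|_2=b\}.
$$
These are the normalized solutions. For $\nu>0$, the known results depend on the position of $p_1$, $p_2$ and $\alpha+\beta$ relative to $2+\frac4N$ and $2^*=\frac{2N}{N-2}$.
\begin{itemize}
\item If all three exponents lie below $2+\frac4N$, the energy has a global minimizer on $T(a,b)$; see Gou and Jeanjean \cite{GJ16}.
\item If all three lie in $(2+\frac4N,2^*)$, the energy is unbounded below. The model case was treated by minimax methods in \cite{BJS} and by continuation in \cite{BZZ}.
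\item In two mass mixed cases, Gou and Jeanjean \cite{GJ18} found two positive solutions for small $\nu$. Guo, He, Shuai and Zhong \cite{GHSZ} did so for $p_1,p_2<2+\frac4N$ and $\alpha+\beta=2^*$.
\end{itemize}

For the scalar equation $-\Delta u+\lambda u=\mu u^{q-1}+u^{2^*-1}$ with $2<q<2+\frac4N$ and prescribed mass, Soave \cite{So} obtained a local minimizer when $\mu$ is small. Jeanjean and Le \cite{JL} and Wei and Wu \cite{WW22} added a mountain pass solution. Liu and Wu \cite{LW} extended both solutions up to the extremal value of the Pohozaev manifold, and Wei and Wu \cite{WW23} excluded positive solutions for large $\mu$. According to the recent preprint \cite{Cl}, there are never more than two.

Our subject is the corresponding system
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u^{2^*-1}+\nu\alpha u^{\alpha-1}v^\beta&\text{in }\R^N,\\
-\Delta v+\lambda_2v=\mu_2v^{2^*-1}+\nu\beta u^\alpha v^{\beta-1}&\text{in }\R^N,\\
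(u,v)\in T(a,b),\quad u,v\ge0,
\end{cases}
\end{equation}
where $\nu>0$ and
\begin{equation}\label{H}
N\in\{3,4\},\qquad\mu_1,\mu_2,a,b>0,\qquad\alpha,\beta>1,\qquad\alpha+\beta<2+\tfrac4N.
\end{equation}
A \emph{positive solution} is a pair that solves \eqref{P} weakly for some $\lambda_1,\lambda_2\in\R$. By Lemma \ref{sym}, such a pair is radial about some point. We always take this point as the origin, so solutions are counted up to translation. We write
$$
p=2^*,\qquad k=\tfrac{N-2}2,\qquad q=\alpha+\beta,\qquad\gamma=\tfrac{N(q-2)}2\in(0,2).
$$
The energy is $I_\nu=\frac12\cA-\frac1p\cB-\nu\cG$, where
$$
\cA=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\qquad\cB=\mu_1\|u\|_p^p+\mu_2\|v\|_p^p,\qquad\cG=\int_{\R^N}|u|^\alpha|v|^\beta\ud x.
$$

Bartsch, Li and Zou \cite{BLZ} found a local minimizer of $I_\nu$ on $T(a,b)$ for small $\nu$ and asked for a second solution. Zhang, Zhong and Zhou \cite[Theorem 1.2]{ZZZ} supplied one at the mountain pass level. To our knowledge this is the best multiplicity result available for \eqref{P}. It leaves open how many positive solutions there are, and what happens when $\nu$ is not small.

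Let $S$ be the best Sobolev constant and put $s_i=\frac12(S/\mu_i)^{1/(p-2)}$. We say that a positive solution has \emph{type} $(j,l)\in\{0,1\}^2$, where $j=0$ exactly when $\|u\|_p<s_1$, and $l=0$ exactly when $\|v\|_p<s_2$. Following the scalar definition in \cite{LW}, we call
$$
\hat\nu:=\inf_{(u,v)\in T(a,b),\ \cG>0}\ \max_{t>0}\frac{t^2\cA-t^p\cB}{\gamma t^\gamma\cG}
$$
the extremal value of the Pohozaev manifold. Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{H}. There are numbers $0<\nu_1\le\nu_2\le\nu^*<\infty$, with $\nu_2>\hat\nu$, such that:
\begin{itemize}
\item[(i)] for $0<\nu<\nu_1$, problem \eqref{P} has at least four positive solutions, one of each type;
\item[(ii)] for $0<\nu<\nu_2$, it has at least two positive solutions;
\item[(iii)] it has a positive solution for $\nu=\nu^*$, and none for $\nu>\nu^*$.
\end{itemize}
Every positive solution is radially decreasing and has $\lambda_1,\lambda_2>0$.
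\end{theorem}

The Sobolev and Gagliardo--Nirenberg inequalities give $\hat\nu\ge\frac2\gamma(\frac2p)^{\frac{2-\gamma}{p-2}}\bar\nu_0>\bar\nu_0$, where $\bar\nu_0$ is the explicit constant in the proof of \cite[Lemma 2.1]{ZZZ}. Thus the range in (ii) is strictly larger than the one in \cite{ZZZ}.

Next we describe all positive solutions as $\nu\to0^+$, with no assumption on their energy. Let $U(x)=[N(N-2)]^{k/2}(1+|x|^2)^{-k}$, so that $-\Delta U=U^{p-1}$.

\begin{theorem}\label{th2}
Assume \eqref{H}. Let $(u_n,v_n)$ be positive solutions of type $(j,l)$ with $\nu=\nu_n\to0^+$. If $j=0$, then $\|\nabla u_n\|_2\to0$. If $j=1$, there are $\e_n\to0^+$ such that $\e_n^ku_n(\e_n\cdot)\to\mu_1^{-k/2}U$ in $D^{1,2}(\R^N)$. The same holds for $v_n$, with $l$ and $\mu_2$ in place of $j$ and $\mu_1$. Moreover,
$$
I_{\nu_n}(u_n,v_n)\to\tfrac1N\big(j\mu_1^{-k}+l\mu_2^{-k}\big)S^{N/2}.
$$
\end{theorem}

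For small $\nu$, the local minimizer of \cite{ZZZ} has type $(0,0)$, and the mountain pass solution has type $(1,0)$ or $(0,1)$. The compactness arguments of \cite{BLZ,ZZZ} work below the level $\frac1N\min_i\mu_i^{-k}S^{N/2}$. Our solution of type $(1,1)$ lies above this level, and so does one of the mixed types when $\mu_1\ne\mu_2$.

Finally, four cannot be replaced by five in Theorem \ref{th1}(i).

\begin{theorem}\label{th3}
Let $N=4$, $\mu_1=\mu_2$, $a=b$ and $\alpha=\beta\in(\frac43,\frac32)$. Then \eqref{P} has exactly four positive solutions for every sufficiently small $\nu>0$.
\end{theorem}

\begin{remark}
We do not prove that the count is exactly four for all data satisfying \eqref{H}. We also do not know whether one can take $\nu_2=\nu^*$.
\end{remark}

Theorem \ref{th1}(i) comes from an index formula: for small $\nu$, the solutions of type $(j,l)$ have total fixed point index $(-1)^{j+l}$. Topological methods were applied to other normalized problems in \cite{BZZ,JZZ,GGYY}. Here the main task is to bound all positive solutions in spite of the critical growth. One tool is a moment inequality derived from the equations for $u'$ and $v'$, reminiscent of the estimates for stable solutions in \cite{CC}. The other is a Riccati equation for $-ru'/u$ in Emden--Fowler variables; for the ODE approach to critical blow-up see \cite{AP}. For Theorem \ref{th3} we blow up the difference of two solutions, as is usual in local uniqueness proofs \cite{Gl}.

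Section \ref{s2} contains the a priori estimates. Theorems \ref{th2}, \ref{th1} and \ref{th3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively. We write $r=|x|$, and $A\asymp B$ means $cB\le A\le CB$. Integrals without a domain are over $\R^N$.

\section{A priori estimates for positive solutions}\label{s2}

Let $(u,v)$ be a positive solution. By the Brezis--Kato argument and the maximum principle, $u$ and $v$ are smooth and strictly positive, and they vanish at infinity. If $\lambda_1\le0$, then $u$ is superharmonic, so $u\ge cr^{2-N}$ for $r\ge1$ and $u\notin L^2$ (compare \cite[Lemma A.2]{Ik}). Hence $\lambda_1>0$, and likewise $\lambda_2>0$. Put
$$
g=\nu u^\alpha v^\beta,\qquad\eta=\int g,\qquad V_1=\frac{\alpha g}{u^2},\qquad V_2=\frac{\beta g}{v^2},\qquad F=\frac{\mu_1}pu^p+\frac{\mu_2}pv^p+g,
$$
$$
R=\max\{\lambda_1,\lambda_2\}^{-1/2},\qquad d=q-\gamma=N-kq.
$$
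By \eqref{H} we have $k<d<2$. Each statement about $u$ below has a counterpart for $v$. Picone's inequality gives
\begin{equation}\label{picone}
\int V_1\phi^2\le\|\nabla\phi\|_2^2+\lambda_1\|\phi\|_2^2\qquad\text{for all }\phi\in H^1(\R^N).
\end{equation}

\subsection{Radial symmetry}
We use moving planes, as in \cite{BS}. The coupling need not be Lipschitz at zero, so we give the argument.

\begin{lemma}\label{sym}
After a translation, $u$ and $v$ are radial, and $u',v'<0$ for $r>0$.
\end{lemma}

\begin{proof}
Let $u_t,v_t$ be the reflections of $u,v$ in $\{x_1=t\}$. Let $w=(u-u_t)^+$ and $z=(v-v_t)^+$ on $\{x_1>t\}$, extended by zero. On $\{w>0\}$,
$$
u^{\alpha-1}v^\beta-u_t^{\alpha-1}v_t^\beta\le\beta u^{\alpha-1}v^{\beta-1}z+(\alpha-1)w\cdot
\begin{cases}u_t^{\alpha-2}v_t^\beta&\text{if }\alpha<2,\\u^{\alpha-2}v^\beta&\text{if }\alpha\ge2.\end{cases}
$$
Test the equations for $u-u_t$ and $v-v_t$ with $w$ and $z$. If $\alpha<2$, the last term above is absorbed by \eqref{picone} for $(u_t,v_t)$, because $\alpha-1<1$. The same applies to $\beta$. We obtain
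$$
\|w\|_{H^1}^2+\|z\|_{H^1}^2\le C\int\big((u+v)^{p-2}+(u+v)^{q-2}\big)(w^2+z^2),
$$
with $C$ independent of $t$. The weight is bounded and vanishes at infinity. By the Sobolev inequality, there are a ball $B$ and $\delta>0$ such that $w=z=0$ whenever $|B\cap\{w+z>0\}|<\delta$. This condition holds for large $t$.

Let $t_0\in\R$ be the least number such that $w=z=0$ for all $t\ge t_0$. For such $t$, the maximum principle and the strict monotonicity of the coupling show that $u_t-u$ and $v_t-v$ are both zero or both positive in $\{x_1>t\}$. If they were positive for $t=t_0$, the measure condition would hold for all $t$ near $t_0$, contrary to minimality. So $\{x_1=t_0\}$ is a plane of symmetry. A decaying function has no second parallel one, and Hopf's lemma gives $\partial_1u,\partial_1v<0$ for $x_1>t_0$. The direction was arbitrary, and all the planes obtained contain the maximum point of $u$.
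\end{proof}

\subsection{Pointwise bounds and a moment inequality}
Set $\sigma_1=-ru'/u$, $\sigma_2=-rv'/v$ and
$$
P_1=r^{2k}u^2\Big[\tfrac12\sigma_1(\sigma_1-2k)+\tfrac{\mu_1}pr^2u^{p-2}-\tfrac12\lambda_1r^2\Big],
$$
and define $P_2$ likewise. Differentiation gives the local Pohozaev identities
\begin{equation}\label{locpoh}
P_1'=r^{N-1}\big[\alpha g(\sigma_1-k)-\lambda_1u^2\big],\qquad(r^Ng)'=r^{N-1}g\,(N-\alpha\sigma_1-\beta\sigma_2).
\end{equation}

\begin{lemma}\label{basic}
The following hold, with constants independent of $\mu_1,\mu_2,\nu$.
\begin{itemize}
\item[(i)] The function $r^{2k}e^{\sqrt{\lambda_1}r}u$ is nondecreasing. In particular, $0\le\sigma_1\le2k+r/R$.
\item[(ii)] For $K\ge1$ and $r\le KR$, we have $\int_{B_r}F_u\le C_Kr^{2k}u(r)$ and $\mu_1u^{p-2}+V_1\le C_Kr^{-2}$.
\item[(iii)] $\int r^2(\lambda_1u^2+\lambda_2v^2+g)\le C$.
\item[(iv)] $\lambda_1a^2=\alpha\int g(\sigma_1-k)=\int g(N-k\alpha-\beta\sigma_2)$ and $\lambda_1a^2+\lambda_2b^2=d\eta$. Thus $\eta\asymp R^{-2}$.
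\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $r^{-2k}e^{-\sqrt{\lambda_1}r}$ is a subsolution of $-\Delta+\lambda_1$ for $r>0$. Compare its multiples with $u$ outside balls.

(ii) We have $\int_{B_r}F_u=|\partial B_r||u'(r)|+\lambda_1\int_{B_r}u$. By (i), $u(s)\le e^K(r/s)^{2k}u(r)$ for $s\le r$, and the first bound follows. It implies the second, since $F_u$ decreases in $r$.

(iii) The positive functions $\xi=-u'$ and $\zeta=-v'$ satisfy
$$
-\Delta\xi+\big(\lambda_1+\tfrac{N-1}{r^2}\big)\xi=F_{uu}\xi+F_{uv}\zeta,\qquad
-\Delta\zeta+\big(\lambda_2+\tfrac{N-1}{r^2}\big)\zeta=F_{uv}\xi+F_{vv}\zeta.
$$
Let $\chi=(\min\{r-\frac1n,n-r\})^+$, $\phi=\chi u$ and $\psi=\chi v$. Multiply these equations by $\phi^2/\xi$ and $\psi^2/\zeta$. Since $F_{uv}>0$, Picone's inequality yields
$$
\int\big(F_{uu}\phi^2+2F_{uv}\phi\psi+F_{vv}\psi^2\big)\le\int\Big(|\nabla\phi|^2+|\nabla\psi|^2+\lambda_1\phi^2+\lambda_2\psi^2+\tfrac{N-1}{r^2}(\phi^2+\psi^2)\Big).
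$$
The equation for $u$ gives
\begin{equation}\label{ims}
\int\big(|\nabla\phi|^2+\lambda_1\phi^2\big)=\int\big(\chi^2uF_u+|\nabla\chi|^2u^2\big).
\end{equation}
Insert this identity and its analogue for $v$, and let $n\to\infty$. We get
$$
\int r^2\big[(p-2)(\mu_1u^p+\mu_2v^p)+q(q-2)g\big]\le N(a^2+b^2).
$$
Now \eqref{ims} bounds $\lambda_1\int r^2u^2$ as well.

(iv) Integrate \eqref{locpoh} over $(0,\infty)$. The integrals converge by (i) and (iii), and the boundary terms tend to zero along a sequence of radii.
\end{proof}

\subsection{Exclusion of blow-up}
The next lemma concerns a single equation. This is where the inequality $d>k$ is used.

\begin{lemma}\label{ric}
Let $u\in C^2(\overline{B_1})$ be a positive radial solution of $-\Delta u=\mu u^{p-1}+f$ with $\mu\ge0$, and let $\sigma=-ru'/u$. Suppose that
$$
u(1)\ge M^{-1},\qquad u\le Mr^{-k},\qquad|f|\le Mr^{d-k-2},\qquad0\le\sigma\le2k+Mr.
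$$
Then $u(0)\le C(N,d,M)$.
\end{lemma}

\begin{proof}
Let $y=r^ku$, and let dots denote derivatives in $t=\log r$. Then $\dot y=(k-\sigma)y$ and $\ddot y=k^2y-\mu y^{p-1}-r^{k+2}f$. The function
$$
H=\tfrac12(\dot y^2-k^2y^2)+\tfrac\mu py^p=y^2\big[\tfrac12\sigma(\sigma-2k)+\tfrac\mu py^{p-2}\big]
$$
vanishes at $r=0$ and satisfies $|\dot H|\le Cr^dy$. We have $s^ky(s)\le e^Mr^ky(r)$ for $s\le r$, and $y\ge r^k/M$. Since $d>k$, integration gives $|H|\le Cr^dy\le Cr^{d-k}y^2$. We use this to eliminate $\mu y^{p-2}$ from
$\dot\sigma=\sigma(\sigma-2k)+\mu y^{p-2}+r^{k+2}f/y$. As $\frac p2-1=\frac1k$, the result is
\begin{equation}\label{riccati}
\dot\sigma=\tfrac1k\,\sigma(2k-\sigma)+O(r^{d-k}).
\end{equation}

Fix $r_0\le1$, depending only on $N,d,M$, such that the error term is smaller than $k$ in modulus on $(0,r_0]$. There $\sigma$ can cross the level $k$ only upwards. So there is $r_1\in(0,r_0]$ with $\sigma\le k$ on $(0,r_1]$ and $\sigma\ge k$ on $(r_1,r_0]$.

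On $(r_1,r_0]$ the function $\omega=(2k-\sigma)^+$ satisfies $\dot\omega\le-\omega+Cr^{d-k}$, so its integral in $t$ is bounded. Therefore
$$
Mr_1^{-k}\ge u(r_1)\ge c\,(r_0/r_1)^{2k}u(r_0)\ge c\,r_1^{-2k},
$$
and $r_1\ge c$. On $(0,r_1]$, \eqref{riccati} gives $\sigma\le\dot\sigma+Cr^{d-k}$. Integrating in $t$, we find $u(0)\le Cu(r_1)\le C$.
\end{proof}

\subsection{Uniform bounds}
Fix $m>0$. In the next proposition the constants depend only on $N,\alpha,\beta,a,b,m$, and they are locally uniform in $(\alpha,\beta)$.

\begin{proposition}\label{apriori}
Let $(u,v)$ be a positive solution with $\mu_1,\mu_2\ge m$.
\begin{itemize}
\item[(i)] We have $R\ge c$, $u,v\le C\min\{r^{-k},r^{-N/2}\}$ and $\cG\le C$. Hence $\lambda_1+\lambda_2+\eta\le C\nu$.
\item[(ii)] If also $\nu\ge m$, then $u(1),v(1)\ge c$, $\ u(0),v(0)\le C$, and $\mu_1,\mu_2,\nu\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
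We may assume $\lambda_2=R^{-2}$. By Lemma \ref{basic}(iii), $\int_{B_{KR}}v^2\ge b^2/2$ for some fixed $K$.

(i) Lemma \ref{basic}(ii) gives $v\le Cr^{-k}$ on $B_{KR}$, so $b^2\le CR^2$. The same lemma then gives $u,v\le Cr^{-k}$ on $B_1$. The bound $Cr^{-N/2}$ follows from monotonicity and the mass constraints. Since $kq<N<Nq/2$, we get $\cG\le C$.

(ii) We claim that $R\le C$ and $u(R),v(R)\ge c$. There are two overlapping cases.

\emph{Case A: $\alpha,\beta<2$.} This always holds if $N=4$. On $B_{KR}$ we have both $v\le Cr^{-k}$ and $v\le C(R/r)^{2k}v(R)$. Taking the geometric mean with weights $\delta$ and $1-\delta$, we find $b^2\le C_\delta R^{N-2k\delta}v(R)^{2-2\delta}$ for every $\delta\in(0,1)$. At $r=R$ we also have $V_1,V_2\le CR^{-2}$, and $V_1^{\alpha/2}V_2^{1-\alpha/2}=c\nu v^{q-2}$. Hence, for every $\kappa>0$ and without any condition on $\nu$,
\begin{equation}\label{caseA}
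v(R)\ge c_\kappa R^{-\frac N2-\kappa},\qquad\nu v(R)^{q-2}\le CR^{-2},\qquad u(R)^{2-\alpha}\ge c\nu R^2v(R)^\beta.
\end{equation}
The first two inequalities give $\nu R^{2-\gamma-\kappa(q-2)}\le C_\kappa$. With $\kappa$ small and $\nu\ge m$, the claim follows.

\emph{Case B: $N=3$.} Here $3-\frac\alpha2-\beta\ge\frac16$. By Lemma \ref{basic}(i) and (iv),
$$
cR^{-2}\le\frac\eta6\le\lambda_1\int u^2+\frac\beta R\int rg.
$$
For $L\ge1$, the region $r>LR$ contributes at most $CL^{-1}R^{-2}$ to the right-hand side, by Lemma \ref{basic}(iii). On $B_{LR}$ we have $ru\le C_LRu(R)$ and $g\le uF_u$. By Lemma \ref{basic}(ii), this ball contributes at most $C_LRu(R)^2$. Choosing $L$ large, we obtain $u(R)\ge cR^{-3/2}$. The same argument applies to $v$. Thus $CR^{-2}\ge\eta\ge c\nu R^{-\gamma}$, and the claim follows.

In both cases $R\asymp1$, so $u(1),v(1)\asymp1$ by Lemma \ref{basic}(i). Lemma \ref{basic}(ii) at $r=1$ now bounds $\mu_1,\mu_2$ and $\nu$. Finally, $|\nu\alpha u^{\alpha-1}v^\beta-\lambda_1u|\le Cr^{-k(q-1)}=Cr^{d-k-2}$ on $B_1$. Lemma \ref{ric} bounds $u(0)$, and likewise $v(0)$.
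\end{proof}

\begin{remark}\label{forced}
Let $h\in C_c^\infty(B_2)$ be radially nonincreasing, with $0\le h\le1$. Add $h$ to both right-hand sides of \eqref{P}, and consider radially nonincreasing solutions with $\lambda_1,\lambda_2>0$. Lemma \ref{basic}(i)--(iii) remain true. Indeed, the equations for $\xi,\zeta$ gain the term $-h'\ge0$, so $\xi,\zeta>0$ by the maximum principle, and \eqref{ims} gains the bounded term $\int\chi^2hu$. Lemma \ref{basic}(iv) was used neither for the pointwise bounds nor in Case A. So Proposition \ref{apriori}(ii) also holds for these solutions when $\alpha,\beta<2$, uniformly in $h$.
\end{remark}

\section{The limit profiles and the proof of Theorem \ref{th2}}\label{s3}

\noindent\textbf{Proof of Theorem \ref{th2}:}
We drop the index $n$ and pass to subsequences freely. By Proposition \ref{apriori}(i), $\eta\to0$ and
\begin{equation}\label{neh}
\|\nabla u\|_2^2=\mu_1\|u\|_p^p+o(1).
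\end{equation}
Define $\delta$ by $\mu_1\delta^{p-2}=k^2/2$, and recall Hardy's inequality $k^2\int\phi^2r^{-2}\le\|\nabla\phi\|_2^2$. If $r^ku\le\delta$ everywhere, then \eqref{neh} gives $\|\nabla u\|_2\to0$, and $j=0$.

Otherwise let $\rho$ be the largest radius with $\rho^ku(\rho)=\delta$. Since $r^ku\le C/r$, we have $\rho\le C$. The function $\tilde u=\rho^ku(\rho\,\cdot)$ satisfies $\tilde u(1)=\delta$ and $\tilde u\le Cr^{-k}$. It solves $-\Delta\tilde u=\mu_1\tilde u^{p-1}+f$, with $|f|\le C\nu r^{d-k-2}$ on bounded sets. By Lemma \ref{ric}, $\tilde u$ is uniformly bounded. On bounded sets,
\begin{equation}\label{flux}
-r\tilde u'(r)=\mu_1r^{2-N}\int_0^rs^{N-1}\tilde u^{p-1}\ud s+O(\nu r^{d-k}).
\end{equation}
Hence $\tilde u$ converges locally uniformly to a bounded radial solution $w$ of $-\Delta w=\mu_1w^{p-1}$ with $w(1)=\delta$. By uniqueness for the initial value problem, $w$ is a rescaling of $\mu_1^{-k/2}U$.

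For $r\ge1$, both $\tilde u$ and $|\tilde u-w|$ are at most $\delta r^{-k}$. So \eqref{neh} and Hardy's inequality bound $\tilde u$ in $D^{1,2}$. The Brezis--Lieb lemma then gives
$$
\|\nabla(\tilde u-w)\|_2^2=\mu_1\|\tilde u-w\|_p^p+o(1)\le\tfrac12\|\nabla(\tilde u-w)\|_2^2+o(1).
$$
Thus $\tilde u\to w$ in $D^{1,2}$. In particular $\|u\|_p\to2s_1$, and $j=1$.

Define $\e$ by $\e^ku(0)=\mu_1^{-k/2}U(0)$. Then $\e^ku(\e\,\cdot)\to\mu_1^{-k/2}U$, and the limit does not depend on the subsequence. This function has $L^2$-norm $a/\e$, while $U\notin L^2$. So $\e\to0$ by Fatou's lemma. The same argument applies to $v$, and the limit of the energy follows. \hfill$\Box$

\medskip
For later use we note that the convergence of $\e^ku(\e\,\cdot)$ is also locally uniform. By \eqref{flux}, $\sigma_1(\e r)\to2kr^2/(1+r^2)$ locally uniformly on $[0,\infty)$.

\section{The existence of four solutions and the proof of Theorem \ref{th1}}\label{s4}

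\subsection{A fixed point formulation}
Let $X=L^q(\R^N)\cap C_0(\R^N)$, and let $\mathcal K\subset X$ be the closed cone of nonnegative radially nonincreasing functions. The sets
$$
\cO_M=\{(u,v)\in\mathcal K^2:u(1),v(1)>M^{-1},\ \|u\|_X,\|v\|_X<M\},\qquad\cO=\bigcup_{M>0}\cO_M
$$
are open in $\mathcal K^2$.

Let $f\in L^2\cap L^\infty$ be nonzero, nonnegative and radially nonincreasing. By Plancherel's theorem, $\|(-\Delta+\lambda)^{-1}f\|_2$ is continuous and strictly decreasing in $\lambda>0$, and it is at most $\|f\|_2/\lambda$. It tends to infinity as $\lambda\to0^+$, because $r^{2-N}$ is not square integrable at infinity for $N\le4$. So it equals $a$ for exactly one $\lambda$, which depends continuously on $f\in L^2$. With this $\lambda$ put $\cT_af=(-\Delta+\lambda)^{-1}f$. This is a convolution of radially nonincreasing functions, so it lies in $\mathcal K$. Define
$$
\cT(u,v)=\big(\cT_aF_u(u,v),\ \cT_bF_v(u,v)\big),\qquad(u,v)\in\cO.
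$$
By Lemma \ref{sym}, the fixed points of $\cT$ are exactly the positive solutions.

On $\overline{\cO_M}$, the maps $F_u,F_v$ are continuous and bounded with values in $L^2\cap L^\infty$, and $F_u,F_v\ge c>0$ on $B_1$. So the multipliers stay in a compact subset of $(0,\infty)$. The images under $\cT$ are therefore bounded in $C^1$ and dominated by $Cr^{-N/2}$. Hence $\cT$ is continuous and compact on $\overline{\cO_M}$. The same holds, jointly with the parameter, for each homotopy below.

We use the fixed point index in $\mathcal K^2$ \cite[Section 11]{Am}. It is additive and homotopy invariant, it vanishes when there is no fixed point, and it equals $1$ for a constant map with value in the domain. Let $\Omega\subset\cO$ be open, with no fixed point on its boundary. Put $\ind(\Omega)=i(\cT,\Omega\cap\cO_M,\mathcal K^2)$ for large $M$. By Proposition \ref{apriori}(ii), this does not depend on $M$.

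\subsection{Computation of the index}
Fix $\mu_1,\mu_2$ and set
$$
\Omega_1=\{(u,v)\in\cO:\|u\|_p<s_1\},\qquad\Omega_2=\{(u,v)\in\cO:\|v\|_p<s_2\}.
$$
By Proposition \ref{apriori}(i), there is $C_0$ such that $\cG\le C_0$ for all positive solutions of all the systems with coefficients $\mu_i'\ge\mu_i$ and $\nu>0$. We enlarge $C_0$ so that $\|u\|_q^q+\|v\|_q^q\le C_0$ whenever $(u,v)\in T(a,b)$, $\|u\|_p\le s_1$ and $\|v\|_p\le s_2$. Let
$$
\kappa_0=\min_{i=1,2}(Ss_i^2-\mu_is_i^p)>0.
$$

\begin{lemma}\label{index}
If $q\nu C_0<\kappa_0$, then $\ind(\cO)=\ind(\Omega_1)=\ind(\Omega_2)=0$ and $\ind(\Omega_1\cap\Omega_2)=1$.
\end{lemma}

\begin{proof}
Testing the first equation with $u$, we get
\begin{equation}\label{barrier}
S\|u\|_p^2-\mu_1\|u\|_p^p\le q\nu C_0<\kappa_0,
\end{equation}
so $\|u\|_p\ne s_1$. This remains true when $\mu_2$ is increased. By Proposition \ref{apriori}(ii), the fixed points stay in a single $\cO_M$ during this homotopy, and there are none once $\mu_2$ is large. Hence $\ind(\Omega_1)=\ind(\cO)=0$. Increasing $\mu_1$ instead gives $\ind(\Omega_2)=0$.

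For $\Omega_1\cap\Omega_2$, first move $(\alpha,\beta)$ along a segment to $(\frac q2,\frac q2)$. The a priori bounds are uniform on this segment. By the second property of $C_0$, \eqref{barrier} and its analogue for $v$ exclude fixed points on the boundary. So we may assume $\alpha=\beta<2$.

Take $h$ as in Remark \ref{forced}, positive on $\overline{B_1}$ and so small that $\|h\|_{p'}\max_is_i<\kappa_0-q\nu C_0$. Consider
$$
\cT^\tau=\big(\cT_a((1-\tau)F_u+\tau h),\ \cT_b((1-\tau)F_v+\tau h)\big),\qquad0\le\tau\le1.
$$
As in \eqref{barrier}, no fixed point lies on the boundary of $\Omega_1\cap\Omega_2$. We check that the fixed points inside stay in a single $\cO_M$. For $\tau\le\frac12$ this is Remark \ref{forced}. For $\tau\ge\frac12$, testing the equations bounds $\lambda_1$ and $\lambda_2$ from above. Then $u\ge\frac12(-\Delta+\lambda_1)^{-1}h$ gives $u(1)\ge c$, and similarly $v(1)\ge c$. The $L^p$ bounds and monotonicity give $u,v\le Cr^{-k}$. Lemma \ref{basic}(i) still holds, so Lemma \ref{ric} bounds $u(0)$ and $v(0)$.

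The map $\cT^1$ is constant. Its value lies in $\Omega_1\cap\Omega_2$, since $S\|\cT_ah\|_p\le\|h\|_{p'}<Ss_1$, and similarly for $\cT_bh$. So the index is $1$.
\end{proof}

\subsection{The extremal value}
By Lemma \ref{basic}(iv), positive solutions satisfy $\cA=\cB+\gamma\nu\cG$. The functional
$$
\Psi_\nu=(2-\gamma)\gamma\nu\cG-(p-2)\cB
$$
is continuous on $X^2$, and it equals $(2-\gamma)\cA-(p-\gamma)\cB$ on solutions.

\begin{lemma}\label{extremal}
If $\nu\le\hat\nu$, no positive solution satisfies $\Psi_\nu=0$.
\end{lemma}

\begin{proof}
Let $\Phi(u,v)$ be the maximum in the definition of $\hat\nu$. It is a constant multiple of $\cA^{\frac{p-\gamma}{p-2}}\cB^{-\frac{2-\gamma}{p-2}}\cG^{-1}$. At a solution with $\Psi_\nu=0$, the maximum is attained at $t=1$, so $\nu=\Phi(u,v)\ge\hat\nu$. Hence $\nu=\hat\nu$, and $(u,v)$ minimizes $\Phi$ on $T(a,b)$. It is therefore a constrained critical point of $\cA-\cB-\gamma\nu\cG$. Subtracting twice \eqref{P} from the Euler--Lagrange equations, we find constants $c_1,c_2$ with
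$$
(p-2)\mu_1u^{p-2}-(2-\gamma)V_1=c_1,\qquad(p-2)\mu_2v^{p-2}-(2-\gamma)V_2=c_2.
$$
Since $V_1V_2\to0$ at infinity, $c_1c_2=0$; say $c_1=0$. Then $v=Cu^\tau$ with $\tau=(p-\alpha)/\beta>1$. The second identity becomes $C'u^{\tau(p-2)}-C''u^{p-2\tau}=c_2$ with $C'>0$. This cannot hold on an interval of values of $u$, because $\tau(p-2)>\max\{0,p-2\tau\}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}:}
(i) Let $q\nu C_0<\kappa_0$. No solution has $\|u\|_p=s_1$ or $\|v\|_p=s_2$. Let $i_{jl}$ be the index of the open region corresponding to type $(j,l)$. By Lemma \ref{index} and additivity,
$$
i_{00}=1,\qquad i_{00}+i_{01}=i_{00}+i_{10}=0,\qquad i_{00}+i_{01}+i_{10}+i_{11}=0.
$$
Thus $i_{jl}=(-1)^{j+l}$, and every type occurs.

(iii) By Proposition \ref{apriori}(ii) and the compactness of $\cT$, the triples $(\nu,u,v)$ solving \eqref{P} with $\nu\ge m$ form a compact subset of $\R\times\cO$, for each $m>0$. So the set of $\nu$ for which a positive solution exists has a largest element $\nu^*$.

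(ii) By this compactness and Lemma \ref{extremal}, there is $\nu_2>\hat\nu$ such that $\Psi_\nu\ne0$ on all solutions with $\nu<\nu_2$. The indices of $\{\Psi_\nu>0\}$ and $\{\Psi_\nu<0\}$ are therefore constant for $\nu\in(0,\nu_2)$. We compute them for small $\nu$. Solutions of type $(0,0)$ have $\cA\to0$ by Theorem \ref{th2}, so $\cB=o(\cA)$ and $\Psi_\nu>0$. The other types have $\cB\ge c$ and $\nu\cG\to0$, so $\Psi_\nu<0$. The two indices are thus $1$ and $-1$, and each set contains a solution.

We take $\nu_1=\min\{\nu_2,\kappa_0/(qC_0)\}$. The last assertion of the theorem was proved in Section \ref{s2}. \hfill$\Box$

\section{The exact number of solutions and the proof of Theorem \ref{th3}}\label{s5}

Assume the hypotheses of Theorem \ref{th3}. After a rescaling, $\mu_1=\mu_2=a=b=1$. Now
$$
k=1,\quad p=4,\quad q=2\alpha,\quad d=4-2\alpha,\quad\gamma=4\alpha-4\in(\alpha,2),\quad U=\frac{\sqrt8}{1+r^2}.
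$$
We consider sequences of positive solutions of a fixed type with $\nu\to0$, omit the index, and pass to subsequences freely. By Proposition \ref{apriori}(i), $R\to\infty$. We say that $u$ \emph{concentrates} if $j=1$. In that case $\e_1$ is its scale from Section \ref{s3}; otherwise $\e_1=0$. We define $\e_2$ in the same way for $v$. By \eqref{caseA},
$$
\theta:=\nu R^{2-\gamma}\le R^{o(1)}.
$$
We use Newton's formula for radial $f$:
$$
(-\Delta)^{-1}f(r)=\frac1{4\pi^2}\int\frac{f(x)}{\max\{r,|x|\}^2}\ud x.
$$

\subsection{Refined asymptotics}

\begin{lemma}\label{rough}
For some $\delta>0$,
\begin{gather}
\frac1{4\pi^2}\int u^3\le(\sqrt8+o(1))\e_1+R^{-\delta},\qquad u\le\frac{(\sqrt8+o(1))\e_1+R^{-\delta}}{r^2}+C\nu r^{-\gamma},\label{r1}\\
\eta\ge c(\nu\e_1^d)^{\frac2{2-\alpha}},\qquad\text{and hence}\qquad\theta\e_1^d\le CR^{\alpha-\gamma},\label{r2}\\
\int_{B_r}u^2\le Cr^4u(r)^2\big(1+|\log(ru(r))|\big)\qquad\text{for }r\le R.\label{r3}
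\end{gather}
\end{lemma}

\begin{proof}
Since $u,v\le Cr^{-2}$, we have $F_u\le u^3+C\nu r^{-2-\gamma}$. Therefore
$$
u\le\frac1{4\pi^2r^2}\int u^3+C\nu r^{-\gamma}.
$$
Let $L\to\infty$ slowly. The ball $B_{L\e_1}$ contributes $(4\pi^2\sqrt8+o(1))\e_1$ to $\int u^3$, and the region $r>\sqrt R$ contributes $O(R^{-1})$. By Theorem \ref{th2} and Hardy's inequality, the remaining region contributes at most
$$
\sup_{r\le\sqrt R}(r^2u)\int_{r>L\e_1}\frac{u^2}{r^2}=o(1)\Big(\int u^3+\theta R^{-\frac{2-\gamma}2}\Big).
$$
This proves \eqref{r1}.

If $\e_1>0$, then $\e_1u(\e_1)\asymp1$. The bound $V_2(\e_1)\le C\e_1^{-2}$ gives $(\e_1v(\e_1))^{2-\alpha}\ge c\nu\e_1^d$. Integrating $g$ over $B_{\e_1}$, we get \eqref{r2}. Finally, \eqref{r3} follows from $u(s)\le C\min\{s^{-1},r^2u(r)s^{-2}\}$ for $s\le r$.
\end{proof}

\begin{lemma}\label{theta}
If the type is not $(0,0)$, then $\theta\to0$.
\end{lemma}

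\begin{proof}
Suppose that $\theta\ge c$. By \eqref{caseA}, each of $\theta$, $R^2u(R)$ and $R^2v(R)$ equals $R^{o(1)}$. By \eqref{r1} and \eqref{r2}, $\e_1+\e_2+\int(u^3+v^3)\le R^{-3\delta}$ for some new $\delta\in(0,1)$.

Let $\psi=u+v$. Integrate the equations over $B_r$, $r\le R$, and use Lemma \ref{basic}(i) and $q<3$. This gives $-r^3\psi'\le C(R^{-3\delta}+\nu r^4\psi^{q-1})$. Since $\psi(R)\le\psi\le Cr^{-2}$, it follows that
$$
-r\psi'/\psi\le\min\big\{3,\ R^{-\delta+o(1)}+C\theta(r/R)^{2-\gamma}\big\}\qquad\text{for }r_*:=R^{1-\delta}\le r\le R.
$$
Integration gives $\psi(r_*)=R^{-2+o(1)}$. Hence $u(r_*),v(r_*)=R^{-2+o(1)}$, and the same bound shows that $\sigma_1(r_*),\sigma_2(r_*)\to0$.

A concentrating component has $\sigma_i(\e_i)\to1$. So there is a largest $r_0=\varrho R<r_*$ at which $\max\{\sigma_1,\sigma_2\}=\frac1{10}$. Since $\varrho\le R^{-\delta}$, every factor $R^{o(1)}$ is of the form $\varrho^{o(1)}$. Thus
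$$
\varrho^{1/10}\le R^2u(r_0),\,R^2v(r_0)\le\varrho^{-1/5}.
$$
The definition of $P_i$ now gives
$$
R^2(P_1+P_2+r^4g)(r_0)\le-c\varrho^{11/5}+\varrho^{16/5}+\theta\varrho^{17/5}.
$$
On the other hand, $(P_1+P_2+r^4g)'=r^3(dg-\lambda_1u^2-\lambda_2v^2)$ by \eqref{locpoh}. By \eqref{r3}, the left-hand side above is therefore at least $-C\varrho^{18/5}|\log\varrho|$. As $\varrho\to0$, this is a contradiction.
\end{proof}

Let $\Gamma=\sqrt8\,r^{-2}\mathbf 1_{\{1<r<R\}}$, so that $\|\Gamma\|_2^2=16\pi^2\log R$.

\begin{lemma}\label{fine}
Suppose that $u$ concentrates. Then $\lambda_1\asymp R^{-2}$, and for every $K$,
\begin{equation}\label{f1}
16\pi^2\e_1^2\log R\to1,\qquad\|u-\e_1\Gamma\|_2\to0,\qquad u\asymp\frac{\e_1}{\e_1^2+r^2}\ \text{ on }B_{KR}.
\end{equation}
Moreover, $\e_1u(\e_1\cdot)\to U$ in $L^t$ for all $t>2$. In type $(1,0)$ we have $\eta\asymp(\nu\e_1^d)^{2/(2-\alpha)}$ and $\|v\|_4^2\le C\eta$. In type $(1,1)$ we have $\eta\asymp\nu\e_1^d$.
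\end{lemma}

\begin{proof}
We consider any sequence whose type is not $(0,0)$, and prove the statement for each concentrating component.

\emph{Step 1: a component with multiplier $\asymp R^{-2}$.} If $u$ concentrates, Lemma \ref{basic}(i) gives $u\ge(1-o(1))\e_1\Gamma e^{-r/R}$. Hence, whether or not $u$ concentrates,
\begin{equation}\label{low}
\int u\Gamma\ge(1-o(1))\e_1\|\Gamma\|_2^2,\qquad\e_1\|\Gamma\|_2\le1+o(1).
\end{equation}
Now assume $\lambda_1\asymp R^{-2}$. Lemma \ref{basic}(iii) gives $\|u\|_{L^2(r>KR)}\le C/K$. Also $\|u\|_{L^2(B_1)}\to0$, because $u\rightharpoonup0$ in $D^{1,2}$. By \eqref{r1} and Lemma \ref{theta},
$$
1-C/K\le\e_1\|\Gamma\|_2+o(1)\qquad\text{for every }K.
$$
So $u$ concentrates and $\e_1\|\Gamma\|_2\to1$. With \eqref{low}, this gives $\|u-\e_1\Gamma\|_2\to0$. By \eqref{r2}, $\theta=o(\e_1)$. The pointwise bounds in \eqref{f1} now follow from \eqref{r1} and Lemma \ref{basic}(i). Together with $u\le Cr^{-2}$ for $r>R$, they give the convergence in $L^t$.

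By symmetry we assume from now on that $\lambda_1=R^{-2}\ge\lambda_2$, so that Step 1 applies to $u$. The pair $(\tilde u,\tilde v)=\e_1(u,v)(\e_1\cdot)$ solves the equations with coupling $\tilde\nu=\nu\e_1^d$ and multipliers $\e_1^2\lambda_i\le C\tilde\nu$. Put $t_0=4\alpha/(4-\alpha)$. Since $\alpha>\frac43$, we have $t_0>2$.

\emph{Step 2: $v$ does not concentrate.} Testing the second equation gives $\|v\|_4^2\le C\eta$. H\"older's inequality gives $\eta\le\tilde\nu\|\tilde u\|_{t_0}^\alpha\|v\|_4^\alpha$. With \eqref{r2}, we get $\eta\asymp\tilde\nu^{2/(2-\alpha)}$.

\emph{Step 3: $v$ concentrates.} By \eqref{low} for $v$, we may assume $\e_2/\e_1\to\tau\in[0,1]$. By Lemma \ref{basic}(i) and (ii), $\tilde\nu\le C\tilde v(1)^{2-\alpha}$, and $\hat v=\tilde v/\tilde v(1)$ converges in $C^1_{\rm loc}(0,\infty)$ to a superharmonic function $\phi$ with $2\phi+r\phi'\ge0$. We claim that
\begin{equation}\label{claim}
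\phi=\frac{1+\tau^2}{\tau^2+r^2},\qquad\|\hat v\|_{L^4(r>1)}\le C.
\end{equation}
For $\tau>0$ this follows from Theorem \ref{th2}.

Let $\tau=0$. We work in the rescaled variables and put $y=r\tilde v$. For $r\le1$ we have $\sigma_1\le1+o(1)$, so \eqref{locpoh} gives $(P_2+r^4g)'\ge-C\tilde\nu r^3\tilde v^2$. Integrate, use \eqref{r3}, and divide by $y^2/2$. This yields
$$
\sigma_2(2-\sigma_2)\le\tfrac12y^2+Cr^2\hat v^{\alpha-2}+C\tilde\nu r^2(1+|\log y|)\qquad\text{for }r\le1.
$$
The last term tends to zero uniformly, since $cr\tilde\nu^{1/(2-\alpha)}\le y\le C$. Let $L\to\infty$ slowly and put $r_1=L\e_2/\e_1\to0$. Then $\sigma_2(r_1)\to2$. Also $y\to0$ uniformly for $r\ge r_1$, by Theorem \ref{th2} and the radial estimate $|rw(r)|\le C\|\nabla w\|_2$. Since $\hat v\ge1$ on $B_1$, the function $\sigma_2$ cannot reach the value $1$ on $[r_1,r_2]$ if $r_2>0$ is fixed and small. So $\sigma_2>1$ there. In the limit, using $\phi\le r^{-2}$ on $B_1$,
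$$
0\le2\phi+r\phi'\le Cr^2\phi^{\alpha-1}\le Cr^{4-2\alpha}\qquad\text{on }(0,r_2].
$$
But $(2\phi+r\phi')'=r\Delta\phi\le0$. Hence $2\phi+r\phi'\equiv0$, that is, $\phi=r^{-2}$. Next, let $\chi$ be a cut-off function that vanishes on $B_{1/2}$ and equals $1$ outside $B_1$. Testing the equation for $\tilde v$ with $\chi^2\tilde v$ gives
$$
(S-o(1))\|\chi\hat v\|_4^2\le C\|\tilde u\|_{t_0}^\alpha\|\chi\hat v\|_4^\alpha+C.
$$
This proves \eqref{claim}.

By \eqref{claim}, the bound $\hat v\le Cr^{-2}$ on $B_1$, and the convergence of $\tilde u$ in $L^{t_0}$, we have $\tilde u^\alpha\hat v^\alpha\to U^\alpha\phi^\alpha$ in $L^1$. Lemma \ref{basic}(i) and (iii) give $\int g\sigma_i^2\le C\eta$. We can therefore pass to the limit in Lemma \ref{basic}(iv):
$$
0\ge\frac{\lambda_2-\lambda_1}{\alpha\eta}\ \longrightarrow\ \Big(\int U^\alpha\phi^\alpha\Big)^{-1}\int U^\alpha\phi^\alpha\Big(\frac{2r^2}{\tau^2+r^2}-\frac{2r^2}{1+r^2}\Big).
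$$
This forces $\tau=1$ and $\lambda_2/\lambda_1\to1$. So Step 1 applies to $v$ as well, and $\eta\asymp\tilde\nu$.
\end{proof}

\subsection{Uniqueness within each type}

\begin{lemma}\label{uniq1}
For small $\nu$, each of the types $(1,0)$, $(0,1)$ and $(1,1)$ contains at most one solution.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $(1,0)$ and $(1,1)$. Suppose that $(u,v)\ne(u_*,v_*)$ are solutions of the same type with the same $\nu\to0$. By Lemma \ref{fine}, $\log R/|\log\nu|$ has a positive limit that depends only on the type and on $\alpha$. So all the nonzero scales of the two solutions equal $(1+o(1))\e$, where $\e=\e_1$. It follows that $\eta_*\asymp\eta\asymp R^{-2}$ and $R_*\asymp R$. Put
$$
w=u-u_*,\quad z=v-v_*,\quad\bar u=u+u_*,\quad\bar v=v+v_*,\quad\bar\lambda_i=\frac{\lambda_i+\lambda_{i*}}2,\quad\ell_i=\frac{\lambda_i-\lambda_{i*}}2,
$$
and $\|\phi\|_{(i)}^2=\|\nabla\phi\|_2^2+\bar\lambda_i\|\phi\|_2^2$. The masses agree, so $\int\bar uw=\int\bar vz=0$. Moreover,
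\begin{equation}\label{diff}
(-\Delta+\bar\lambda_1)w=u^3-u_*^3-\ell_1\bar u+D_1,\qquad|D_1|\le W_1|w|+Q|z|,
\end{equation}
where $W_i=(\alpha-1)(V_i+V_{i*})$ and $Q=\alpha^2\nu(\bar u\bar v)^{\alpha-1}$. There is a symmetric equation for $z$.

\emph{Step 1: the coupling terms.} By \eqref{picone},
\begin{equation}\label{e1}
\int W_i\phi^2\le2(\alpha-1)\|\phi\|_{(i)}^2,\qquad\text{where }2(\alpha-1)<1.
\end{equation}
Since $Q\le C\nu r^{-\gamma}\le C\theta r^{-1}(r^{-1}+R^{-1})$, Hardy's inequality gives
\begin{equation}\label{e2}
\int Q|\phi\psi|\le C\theta\|\phi\|_{(1)}\|\psi\|_{(2)}.
\end{equation}
With $\widehat Q=(1+r/R)Q$, we claim that
\begin{equation}\label{e3}
\int Q\bar u\bar v\le C\eta,\qquad\int\widehat Q\bar u|\phi|\le C\sqrt\eta\,\|\phi\|_{(2)},\qquad\int\widehat Q\bar v|\phi|\le C\sqrt\eta\,\|\phi\|_{(1)}.
\end{equation}
By H\"older's inequality, the first integral is at most $C\nu\e^d\|\bar v\|_4^\alpha$. The part of the second over $B_R$ is at most $C\nu\e^d\|\bar v\|_4^{\alpha-1}\|\phi\|_4$. In both types, Lemma \ref{fine} turns these into the stated bounds. On $B_R$ we have $u\asymp u_*$, so $Q\bar v\le C(V_1u+V_{1*}u_*)$. The Cauchy--Schwarz inequality and \eqref{picone} then handle the part of the third integral over $B_R$. Outside $B_R$ we have $\widehat Q\le C\theta R^{-2}$, and we use $\|r\bar u\|_2\le CR$, Hardy's inequality and $\|\phi\|_2\le CR\|\phi\|_{(1)}$. This proves \eqref{e3}.

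\emph{Step 2: splitting the difference.} Let $\omega_1=\|w\|_4$ and $f=u^3-u_*^3$. By Lemma \ref{fine}, $\|f\|_1\le\|\bar u\|_{8/3}^2\omega_1\le C\e\omega_1$ and $\|f\|_4\le C\e^{-2}\omega_1$. Hence $Y=(-\Delta)^{-1}f$ satisfies
\begin{equation}\label{Y}
|Y|\le\frac{C\omega_1\e}{\e^2+r^2},\qquad|Y'|\le\frac{C\omega_1\e}{r^3}.
\end{equation}
Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $w_0=\chi(r/R)Y$ and $w_1=w-w_0$. By \eqref{f1}, \eqref{Y} and $\bar u\le Cr^{-2}$,
\begin{equation}\label{w0}
|w_0|\le C\omega_1\min\{u,u_*\},\quad\int W_1w_0^2\le C\eta\omega_1^2,\quad\|(-\Delta+\bar\lambda_1)w_0-f\|_2\le C\omega_1R^{-2}.
\end{equation}
In type $(1,1)$ define $\omega_2,z_0,z_1$ in the same way. In type $(1,0)$ put $\omega_2=0$, $z_0=0$ and $z_1=z$; then $\int(v^3-v_*^3)z=o(1)\|\nabla z\|_2^2$. Set
$$
\omega=\max\{\omega_1,\omega_2\},\qquad E^2=\|w_1\|_{(1)}^2+\|z_1\|_{(2)}^2.
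$$

Lemma \ref{basic}(iv) and an integration by parts give
$$
2\ell_1=\alpha\nu\int(v^\alpha-v_*^\alpha)u^\alpha(\sigma_1-1)+\nu\int(u^\alpha-u_*^\alpha)v_*^\alpha(4-\alpha-\alpha\sigma_{2*}),
$$
and similarly for $\ell_2$. By Lemma \ref{basic}(i), \eqref{e3} and \eqref{w0},
$$
|\ell_i|\le C\int\widehat Q(\bar u|z|+\bar v|w|)\le C(\eta\omega+\sqrt\eta\,E).
$$
Also $|\int\bar uw_1|=|\int\bar uw_0|\le C\omega$, and likewise for $z_1$. Now test \eqref{diff} with $w_1$ and its counterpart with $z_1$. By \eqref{e1}--\eqref{e3}, \eqref{w0} and $\theta\to0$,
$$
E^2\le\big(2(\alpha-1)+o(1)\big)E^2+C\big(\eta\omega^2+\sqrt\eta\,\omega E\big).
$$
Thus $E\le C\omega/R$. In particular $\omega>0$, since the two solutions differ. Exchanging the components in type $(1,1)$ if necessary, we may assume $\omega=\omega_1$.

\emph{Step 3: contradiction with the mass constraint.} The functions $\tilde w=\e w(\e\,\cdot)/\omega$ have unit $L^4$-norm. Let $Z$ be a weak limit. The functions $\tilde f=\e^3f(\e\,\cdot)/\omega$ converge weakly in $L^4$ to $3U^2Z$. They have uniformly small tails in $L^1$, by the convergence in $L^{8/3}$ in Lemma \ref{fine}. Hence $(-\Delta)^{-1}\tilde f\to(-\Delta)^{-1}(3U^2Z)$ pointwise, and also in $L^4$ by \eqref{Y}. Since $\|w_1\|_4=o(\omega)$, we conclude that $\tilde w\to Z$ strongly in $L^4$.

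So $Z$ is a nonzero bounded radial solution of $-\Delta Z=3U^2Z$. By uniqueness for the initial value problem, $Z=-c_0(U+rU')$ with $c_0\ne0$. Then $r^2Z\to\sqrt8c_0$ at infinity, so $\int\tilde f\to4\pi^2\sqrt8c_0$. Newton's formula gives $w_0=(c_0+o(1))\omega\e\Gamma$ uniformly for $1<r<R$. By \eqref{Y}, the $L^2$-norm of $w_0$ outside this region is $o(\omega)$. Therefore \eqref{f1} yields
$$
\int\bar uw_0=(2c_0+o(1))\omega.
$$
On the other hand, again by \eqref{f1},
$$
\Big|\int\bar uw_1\Big|\le\|r\bar u\|_{L^2(B_R)}\|w_1/r\|_2+\|\bar u\|_{L^2(r>R)}\|w_1\|_2=o(R)E=o(\omega).
$$
This contradicts $\int\bar uw=0$.
\end{proof}

For the remaining type we use Kwong's theorem \cite{Kw}: for $2<q<2^*$, the equation $-\Delta\varphi+\varphi=\varphi^{q-1}$ has a unique positive radial solution in $H^1(\R^N)$, and its linearization has no radial kernel in $H^1(\R^N)$.

\begin{lemma}\label{uniq0}
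For small $\nu$, there is at most one solution of type $(0,0)$.
\end{lemma}

\begin{proof}
We first compare the two components, in the spirit of \cite{QS}. Assume $\lambda_1\ge\lambda_2$, and test the difference of the two equations with $w=(u-v)^+$. The coupling and multiplier terms have the favorable sign, so $\|\nabla w\|_2^2\le3\|u\|_4^2\|w\|_4^2$. Since $\|u\|_4\to0$, we get $u\le v$. The masses are equal, so $u=v$.

The function $\phi=R^2u(R\,\cdot)$ then solves
\begin{equation}\label{scalar}
-\Delta\phi+\phi=(\nu/\theta)^{\frac2{2-\gamma}}\phi^3+\alpha\theta\phi^{q-1},\qquad\|\phi\|_2=1,
\end{equation}
where $(\nu/\theta)^{2/(2-\gamma)}=R^{-2}\to0$. We have $\|\nabla\phi\|_2^2\le CR^2\eta\le C$. Lemma \ref{basic} gives $\|r\phi\|_2\le C$ and $\theta\|\phi\|_q^q=2/d$. So, along a subsequence, $\phi$ converges in $L^2\cap L^q$ and $\theta\to\theta_0\in(0,\infty)$. By \eqref{scalar}, $\phi$ converges in $H^1$ to $\phi_0=(\alpha\theta_0)^{-1/(q-2)}\varphi$. The condition $\|\phi_0\|_2=1$ determines $\theta_0$.

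The linearization of \eqref{scalar} in $(\phi,\theta)$ at $(\phi_0,\theta_0)$, for $\nu=0$, is Fredholm of index zero on $H^1_{\rm rad}\times\R$. If $(\psi,\vartheta)$ lies in its kernel, Kwong's theorem gives $\psi=-\vartheta\phi_0/((q-2)\theta_0)$. Then $\int\phi_0\psi=0$ forces $\vartheta=0$. By the implicit function theorem, with parameter $\nu^{2/(2-\gamma)}$, the pair $(\phi,\theta)$ is unique for small $\nu$. It determines $R$ and $u$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th3}:}
For small $\nu$, each of the four types occurs by Theorem \ref{th1}(i). By Lemmas \ref{uniq1} and \ref{uniq0}, each occurs only once. \hfill$\Box$

\end{document}
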